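\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pb}{\bar\phi}
\newcommand{\dpb}{\dot{\bar\phi}}
\newcommand{\Sm}{S_{\max}}
\newcommand{\cD}{{\cal D}}

\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf An Entropy Threshold for the Big Bounce}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}
\begin{abstract}
I study the string-hole model of the Big Bounce in duality-invariant string cosmology, to all orders in $\alpha'$ and with Bianchi I anisotropy. The reduced Hamiltonian is assumed to be bounded below and to change sign, as it does in the known vacuum bounces. For a pressure-less gas, the Hubble entropy bound then follows from the field equations, with a definite coefficient, as the necessary and sufficient condition for avoiding the singularity. The string-hole phase is the threshold solution: it is reached from the perturbative vacuum when the bound is saturated, and it is not an attractor. Restoring the small pressure of the massless strings, I prove that an open set of solutions goes from a contracting radiation era, through a string-hole phase as long as one wishes, to an expanding radiation era with constant dilaton. These solutions are geodesically complete, stay weakly coupled, and need no dilaton potential.
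\end{abstract}
\end{titlepage}

Whether string theory turns the big bang into a bounce is still an open question. A model of such a bounce has three tasks. It must reach the string scale from low curvature, remain regular there, and come out in a standard (FRW) cosmology.

For the middle stage Veneziano \cite{V} proposed a closely packed gas of ``string-holes'' (SH), objects of mass $M_sg_s^{-2}$ that can be regarded either as strings or as black holes. In the string frame the SH phase is characterized by
\begin{equation}
p=0\,,\qquad H={\rm const.}\,,\qquad \dpb=0\,,\qquad g_s^2\rho={\rm const.}>0\,,
\label{SH}
\end{equation}
where $g_s^2=e^\phi$, $\pb=\phi-\ln V$ is the shifted dilaton, and $V$ is the proper volume of a comoving region. Up to numerical factors this phase saturates the Hubble entropy bound $S/V\lesssim |H|/G$ \cite{HEB}, which was taken as an input. It was argued in \cite{V} that (\ref{SH}) solves the field equations if a certain $\beta$-function has a non-trivial zero. The phase was expected to be generic, and its fate was left open.

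Quintin, Brandenberger, Gasperini and Veneziano \cite{QBGV} later constructed the solution at first order in $\alpha'$ and found no attractor at $p=0$. Bitnaya, Conzinu and Marozzi \cite{BCM} added viscosity, and linearized around the solution in the all-order theory of Hohm and Zwiebach \cite{HZ}, where they found at best a center. In a separate development, the all-order theory was shown to allow regular bounces in vacuum \cite{WWYY,GV}. These have been joined numerically to an FRW era by adding a non-perturbative dilaton potential \cite{CFGPTV}. To my knowledge, no solution has been given that enters the SH phase from low curvature and leaves it for an FRW era.

In this note I will construct such solutions. I will first solve the pressure-less problem globally. This yields the existence of the SH phase, the entropy bound and its coefficient, and it shows that the phase is not generic. I will then include the pressure of the massless strings and prove that the bounce can be completed at weak coupling.

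Let us take $d\ge3$ large spatial dimensions with scale factors $a_i=e^{\beta_i}$, and string units in which $16\pi G=g_s^2$. Write $H_i=\dot\beta_i$ and $\theta=\sum_iH_i$. The gas in the volume $V=\prod_ia_i$ has entropy $S$, energy $E(S,V)=\rho V$ and pressure $p=-\partial E/\partial V$. With $q_i$ the momentum conjugate to $\beta_i$, define
\begin{equation}
y=e^{\pb}\,,\qquad f_i=y\,q_i\,,\qquad r=yE=g_s^2\rho\,.
\end{equation}
The action, with lapse $N$, is
\begin{equation}
I=\int dt\,\Big[\sum_iq_i\dot\beta_i-e^{-\pb}\Big(N^{-1}\dpb^{\,2}+N\,W(f,r)\Big)\Big]\,.
\label{action}
\end{equation}
For $W=h(f)+r$ this is the Hohm--Zwiebach action in the Hamiltonian form of \cite{GV,CFGPTV}, with matter coupled minimally as in \cite{BBF}. Since $r$ is of order one in the SH phase, I also allow $\alpha'$ corrections to the matter coupling. Thus $W$ is any smooth function, even and symmetric in the $f_i$, such that
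\begin{itemize}
\item[(a)] $W=\frac14|f|^2+r+O\big((|f|^2+r)^2\big)$ near the origin;
\item[(b)] $W_r\equiv\partial W/\partial r\ge c$ for some constant $c>0$;
\item[(c)] $h(f)\equiv W(f,0)$ is bounded below, and is negative somewhere on the ray $f=yq$, $y>0$, under consideration.
\end{itemize}
Condition (a) is the low-energy limit, and (b) is automatic for minimal coupling. The real assumption is (c). A change of sign of $h$ is what produces the vacuum bounces of \cite{GV}; to this I add the lower bound. Whether string theory obeys (c) is not known, just as it is not known whether the $\beta$-function of \cite{V} has a zero.

Varying (\ref{action}) at fixed $S$ and setting $N=1$ gives
\begin{equation}
\dpb^{\,2}=W\,,\qquad 2\ddot{\pb}=\cD W\,,\qquad H_i=\frac{\partial W}{\partial f_i}\,,\qquad \dot q_i=W_r\,pV\,,
\label{eom}
\end{equation}
where $\cD=\sum_if_i\,\partial/\partial f_i+r\,\partial/\partial r$. The pre-bang and post-bang branches are those with $\dpb>0$ and $\dpb<0$.

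Consider first the gas of \cite{V}, for which $E=T_HS$ and $p=0$, with $T_H$ the Hagedorn temperature. Both $q$ and $E$ are conserved, and the motion is one-dimensional:
\begin{equation}
\dpb^{\,2}=U_E(\pb)\,,\qquad 2\ddot{\pb}=U_E'(\pb)\,,\qquad U_E(\pb)\equiv W(yq,yE)\,.
\label{oneD}
\end{equation}
At small $y$ one has $U_E\simeq Ey$. For each $E>0$ there is therefore a solution with $y\simeq4/(Et^2)$ as $t\to-\infty$. Its scale factors tend to constants and its coupling to zero, so it starts from the perturbative vacuum. Where does it go? I claim the following.

\medskip\noindent
{\it There is a finite $\Sm(q)>0$ such that this solution
\begin{itemize}
\item[(i)] becomes singular in a finite time if $S>\Sm$;
\item[(ii)] tends to a SH solution as $t\to+\infty$ if $S=\Sm$;
\item[(iii)] exists for all $t$, with bounded string-frame curvature, if $S<\Sm$. For all such $S$ outside a set of measure zero, it bounces and returns to low curvature on the post-bang branch.
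\end{itemize}}

To prove this, define
\begin{equation}
T_H\Sm(q)=E_*\equiv\max\big\{E:\ W(yq,yE)\le0\ \hbox{ for some }y>0\big\}\,.
\label{Smax}
\end{equation}
We must check that the maximum exists. By (c) and continuity the set contains some $E_0>0$. By (b),
\begin{equation}
W(yq,yE)\ge h(yq)+c\,yE\,.
\end{equation}
Now $h(yq)>0$ for all $y$ below some $y_0$, and $h\ge-M$ for some constant $M$. So $W\le0$ requires $y\ge y_0$ and $yE\le M/c$. The pairs $(y,E)$ with $W\le0$ and $E\ge E_0$ thus form a non-empty compact set, and the maximum is attained.

The function $U_{E_*}$ is nowhere negative, since otherwise $E_*$ could be increased. It does vanish somewhere; let $y_*$ be its first zero. This zero is a minimum, so
\begin{equation}
W=\cD W=0\qquad\hbox{at}\qquad(f_*,r_*)=(y_*q,\,y_*E_*)\,.
\label{double}
\end{equation}
Hence $y=y_*$ solves (\ref{oneD}). It has constant Hubble parameters $H_i^*$ and $g_s^2\rho=r_*>0$, and is the anisotropic version of (\ref{SH}). The solution that leaves the vacuum with $E=E_*$ climbs monotonically towards $y_*$, and takes an infinite time to arrive because the zero is at least double. This proves (ii).

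If $E>E_*$, condition (b) gives
\begin{equation}
\dpb^{\,2}\ge c\,(E-E_*)\,y\,.
\label{blow}
\end{equation}
Then $y^{-1/2}$ decreases at least linearly in $t$, and the scalar $g_s^2\rho=yE$ diverges in a finite time. This proves (i).

If $E<E_*$, then $U_E<0$ at $y_*$. So $U_E$ has a first zero $y_b<y_*$, which the solution cannot pass. Thus $f$ and $r$ are bounded, and by (\ref{eom}) so are $H_i$, $\dot\phi$ and their derivatives. If the zero is simple, it is reached in a finite time, $\dpb$ changes sign, and $y$ retraces its path to zero. Finally, by (b), the locus $W(yq,yE)=0$ is the graph of a smooth function $E(y)$. Multiple zeros of $U_E$ occur only at the critical values of this function, which have measure zero by Sard's theorem. (If the first zero is multiple, the solution tends to another SH solution, of lower entropy.) This proves (iii).

Conversely, any SH solution has $W=0$ with $r>0$, and hence $h<0$ by (b). So among Hamiltonians bounded below, a SH solution exists in the direction $q$ if and only if $h$ changes sign in that direction. For minimal coupling, (\ref{double}) says that the Legendre transform $F=h-\sum_if_iH_i$ vanishes. This is the condition imposed in \cite{BCM}, and the counterpart of the zero assumed in \cite{V}. Here it is a consequence of (c).

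What is the meaning of $\Sm$? Writing out $\cD W=0$ gives
\begin{equation}
T\,\Sm=-\sum_iq_iH_i^*\,,\qquad T\equiv T_H\,W_r(f_*,r_*)\,,
\label{smarr}
\end{equation}
with $T=T_H$ for minimal coupling. The conserved charges can be evaluated at early times, where (a) gives $q_i=H_iV/(8\pi G)$. In the isotropic case the condition $S\le\Sm$ therefore reads
\begin{equation}
\frac SV\;\le\;\frac{|H_*|}{2\pi T}\;\frac{d\,|H|}{4G}\,,
\label{bound}
\end{equation}
with $H$, $V$ and $G$ measured in the string frame during the low-curvature era. The second factor is the entropy density obtained by assigning to each Hubble ball its area divided by $4G$. The first is a pure number fixed by $W$ and $T_H$. So (\ref{bound}) is the Hubble entropy bound. That the Hubble entropy is proportional to a Noether charge of the lowest-order action was noticed in \cite{BFS}. What is new is that the exact equations select the coefficient and make the bound equivalent to regularity.

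Equation (\ref{smarr}) also fixes a sign: in the isotropic case $H_*$ is opposite to the initial $H$. An expanding SH phase is reached from a string-frame contraction, and conversely. The two cases are exchanged by the duality $q\to-q$. A similar reversal of $H$ occurs in the vacuum bounces of \cite{GV}.

How long does the SH phase last if the bound is nearly saturated? From here on I assume the non-degenerate case,
\begin{equation}
\lambda^2\equiv\tfrac12\,\cD^2W(f_*,r_*)>0\,.
\label{lambda}
\end{equation}
Put $\xi=\ln(y/y_*)$ and $\epsilon=1-S/\Sm$. For small $\epsilon>0$, $U_E$ has a non-degenerate minimum at $\xi=O(\epsilon)$, with value $-\mu=-r_*W_r\,\epsilon+O(\epsilon^2)$. By the Morse lemma we can write $U_E=\zeta^2-\mu$ nearby, with $d\xi/d\zeta=\lambda^{-1}+O(|\zeta|+\epsilon)$. The time spent in a small fixed slab $|\xi|\le\delta$ is then
\begin{equation}
\Delta t=2\int_{\sqrt\mu}^{|\zeta(-\delta)|}\frac{\lambda^{-1}+O(\zeta+\epsilon)}{\sqrt{\zeta^2-\mu}}\,d\zeta=\frac1\lambda\ln\frac1\epsilon+O(1)\,.
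\label{log}
\end{equation}
This is the scaling familiar from type I critical collapse \cite{CCB}. A SH phase longer than $\Delta t$ occurs only in a window of entropies of relative width of order $e^{-\lambda\Delta t}$.

As an example, with coefficients chosen only for convenience, take minimal coupling and
\begin{equation}
h=\frac14\sum_if_i^2\,\big(1-7\ell^2f_i^2+4\ell^4f_i^4\big)\,.
\end{equation}
On the isotropic ray $f_i=-z/\ell$, and for $E=d|q_1|/(2\ell)$, one finds
\begin{equation}
U_E=\frac{d}{4\ell^2}\;z\,(z-1)^2\,(4z^3+8z^2+5z+2)\,.
\end{equation}
This is non-negative and has a double zero, so this energy is $E_*$. One reads off $H_*=1/(2\ell)$, $g_s^2\rho=d/(2\ell^2)$ and $\lambda^2=19d/(4\ell^2)$.

Could entropy production make the SH phase an attractor? Let $S(t)$ be any non-decreasing function, produced by a process that exerts no pressure and so conserves $q$. Such a process adds a term to the second equation in (\ref{oneD}) but leaves the first intact. If $S$ exceeds $\Sm$ at any moment on the pre-bang branch, (\ref{blow}) holds from then on and the singularity follows. If it never does, then $\dpb^{\,2}\le U_{E_*}$. In that case $y$ cannot reach the double zero $y_*$, and $H_i$, $\dot\phi$ and $g_s^2\rho$ remain bounded. The criterion (\ref{bound}) thus survives, and a Universe that saturates the bound on the pre-bang branch and keeps it saturated does end in the SH phase, as anticipated in \cite{V}. But every neighborhood of that solution contains data with $S>\Sm$ and $\dpb>0$. No dissipation of this kind can make it stable.

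The center found in \cite{BCM} is a double zero with $U_E''<0$.\footnote{For minimal coupling and isotropy, $U_E''/2=-F'^2/(2F'')$ in terms of the Lagrangian $F(H)$, so the center has $F''>0$. This agrees with the Jacobian in Eq.~(4.20) of the arXiv version of \cite{BCM}; the determinant in their Eq.~(4.22) is printed with the opposite sign.} It is flanked by regions where $U_E<0$, at its own energy and at all lower ones. It therefore cannot be reached from the vacuum, with or without such entropy production.

Let us now turn to the fate of the SH phase. With $p$ strictly zero the Universe becomes static again after the bounce. At large volume, however, the massless strings in equilibrium with a Hagedorn gas exert a constant pressure $p_H$, of order one in string units \cite{SkH}. I will allow any locally Lipschitz equation of state $p(\rho)$ such that, with $w=p/\rho$,
\begin{equation}
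0<w\le\frac1d\,,\qquad p=p_H\ \ \hbox{for}\ \rho\ge\rho_H\,,\qquad w=\frac1d+O(\rho)\ \ \hbox{as}\ \rho\to0\,.
\label{eos}
\end{equation}
The simplest case is $p=\min(\rho/d,\,p_H)$. The evolution is taken to be adiabatic, so that $(\rho+p_H)V=T_HS$ is constant above $\rho_H$. In terms of $\psi=-\dpb$ and $\gamma=g_s^2$, Eqs.~(\ref{eom}) become $\psi^2=W$ and
\begin{equation}
\dot f_i=-\psi f_i+W_r\gamma p\,,\quad \dot r=-\psi r-\theta\gamma p\,,\quad 2\dot\psi=-\cD W\,,\quad \dot\gamma=(\theta-\psi)\gamma\,.
\label{full}
\end{equation}
Where $r>\gamma\rho_H$ we have $p=p_H$. There the system is smooth down to $\gamma=0$, where it reduces to the pressure-less problem. The pressure is thus a small perturbation over any fixed time, though not over long times.

Call a solution a {\it complete bounce} if it exists for all $t$, has bounded curvature and complete causal geodesics in both the string and the Einstein frame, and obeys
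\begin{equation}
tH_i\to\frac2{d+1}\,,\qquad w\to\frac1d\,,\qquad\phi\to\phi_\pm\ \hbox{(finite)}\qquad\hbox{as}\ t\to\pm\infty\,.
\label{FRW}
\end{equation}
It joins a contracting isotropic radiation era to an expanding one. Suppose that $\theta_*=\sum_iH_i^*\ne0$, which by (\ref{smarr}) is automatic in the isotropic case, and choose the sign of $q$ so that $\theta_*>0$. My second claim is this.

\medskip\noindent
{\it For every sufficiently small $\delta>0$ there are positive constants $g_0$, $t_1$ and $C$ with the following property. For any $0<g_e\le g_0$ and any $\Delta t\ge t_1$ there is a complete bounce that spends a time $\Delta t$ in the slab $|\xi|\le\delta$, where
\begin{equation}
H_i=H_i^*+O(\delta)\,,\qquad\dpb=O(\delta)\,,\qquad g_s^2\rho=r_*+O(\delta)\,,
\label{near}
\end{equation}
leaves it with coupling $g_e$, and has $g_s\le Cg_e$ at all times. All sufficiently close solutions are also complete bounces, with nearly the same $\Delta t$ and $g_e$.}

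\medskip\noindent
Note that $g_0$ does not depend on $\Delta t$. The SH phase can therefore carry the coupling from an arbitrarily small value up to a fixed one.

The proof has a low-curvature part and a high-curvature part. For the first, let $\chi=\frac14|f|^2+r$, and suppose that at some time $t_0$
\begin{equation}
\psi>0\,,\qquad r>0\,,\qquad\chi<\chi_0\,,
\label{trap}
\end{equation}
where $\chi_0$ is a small constant fixed by $W$. I will show that (\ref{FRW}) then holds as $t\to+\infty$, and that $\phi\le\phi(t_0)+O(1)$ for $t\ge t_0$. The constants in this bound depend on the data only through a lower bound on $r/\psi^2$ at $t_0$.

By (a), $\psi^2=\chi+O(\chi^2)$ and $\cD W=\frac12|f|^2+r+O(\chi^2)$. So $-\dot\psi/\psi^2$ lies between two positive constants. It follows that $\psi$ decreases like $1/t$, that $\chi$ stays below $2\chi_0$, and that the solution exists for all later times. Introduce
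\begin{equation}
\tau=\int_{t_0}^t\psi\,dt\,,\qquad u_i=\frac{f_i}{2\psi}\,,\qquad m=\sum_iu_i\,,\qquad\Omega=\frac r{\psi^2}\,.
\end{equation}
Then $\tau\to\infty$ with $t$, and the constraint reads $|u|^2+\Omega=1+O(\psi^2)$. With a prime now denoting $d/d\tau$, and using $\gamma p=wr$, Eqs.~(\ref{full}) give
\begin{align}
(\ln\psi)'&=-\tfrac12\big(1+|u|^2\big)+O(\psi^2)\,,\label{e1}\\
(\ln\Omega)'&=|u|^2-w\,m+O(\psi^2)\,,\label{e2}\\
u_i'&=\tfrac12\,\Omega\,(w-u_i)+O(\psi^2)\,,\label{e3}\\
(\ln V)'&=\phi'+1=m+O(\psi^2)\,.\label{e4}
\end{align}
By (\ref{e1}) all the error terms are $O(\chi_0e^{-\tau/2})$.

The matter fraction $\Omega$ cannot tend to zero. Indeed $w\,m\le|u|/\sqrt d$ by (\ref{eos}), and $|u|^2\ge1/d$ whenever $\Omega\le1/4$. In that range only the integrable error term in (\ref{e2}) can lower $\ln\Omega$. For small $\chi_0$ we conclude that
\begin{equation}
2\kappa\le\Omega\le2\,,\qquad\kappa\equiv\tfrac14\min\big(\Omega(t_0),\tfrac14\big)\,.
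\end{equation}
Integrating (\ref{e3}) as a linear equation for $u_i$ now gives
\begin{equation}
u_i=\bar w+O(e^{-\kappa\tau})\,,\qquad\bar w(\tau)\equiv\int_0^\tau k(\tau,s)\,w(s)\,ds\,,
\label{avg}
\end{equation}
where the kernel $k=\frac12\Omega(s)\exp\big(-\frac12\int_s^\tau\Omega\big)$ satisfies
\begin{equation}
\kappa\,e^{-(\tau-s)}\le k\le e^{-\kappa(\tau-s)}\,,\qquad1-e^{-\kappa\tau}\le\int_0^\tau k\,ds\le1\,.
\label{kernel}
\end{equation}
Put $x=d\int_0^\tau\bar w$, so that $0\le x'\le1$. By (\ref{e4}),
\begin{equation}
\ln\frac V{V(t_0)}=x+O(1)\,,\qquad\phi-\phi(t_0)=x-\tau+O(1)\,,
\label{x}
\end{equation}
and the $O(1)$ terms converge as $\tau\to\infty$. The upper bound on $\phi$ follows at once.

If $x$ were bounded, $V$ and $\rho$ would stay in compact ranges. Then $w$, and eventually $\bar w$, would be bounded away from zero, and $x$ would grow without limit after all. Hence $V\to\infty$. Since $E$ decreases with $V$, we get $\rho\to0$, and $w$ and $\bar w$ tend to $1/d$. Then $x'\to1$, so $\rho$ decays exponentially in $\tau$. By (\ref{eos}) and (\ref{kernel}) so does $1-x'$, and $\phi$ converges. Finally $u_i\to1/d$, and (\ref{e1}) gives $t\psi\to2d/(d+1)$. Since $H_i/\psi=u_i+O(\psi^2)$, this proves (\ref{FRW}) for $t\to+\infty$. The equations are invariant under $t\to-t$, $q\to-q$, so the same statement holds towards the past on the pre-bang branch.

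For the high-curvature part I use a shooting argument of Wa\.zewski type, run backward in time. Let $q_*$ denote the charges of the chosen SH solution, and let ${\cal N}$ be the compact set
\begin{equation}
|q-q_*|\le2\eta\,|q_*|\,,\qquad|E-E_*|\le2\eta\,E_*\,.
\end{equation}
Recall that $y_*$ is the first zero of $U_{E_*}$ and that $\lambda^2>0$. We can therefore choose first $\delta$, and then $\eta\le\delta^2$, so small that for all $(q,E)\in{\cal N}$ the function $U=W(yq,yE)$ obeys
\begin{equation}
\begin{array}{ll}
U>0&\hbox{for }\xi\le-\delta\hbox{ and at }\xi=\delta\,,\\[2pt]
\partial_\xi^2U>0\ \hbox{ and }\ \theta\ge\theta_*/2\quad&\hbox{for }|\xi|\le\delta\,.
\end{array}
\label{box}
\end{equation}
In the slab, $(q,E)\in{\cal N}$ implies (\ref{near}). Now prescribe at $t=0$ the exit data
\begin{equation}
\xi=-\delta\,,\quad\dot\xi=-\sqrt U\,,\quad g_s=g_e\,,\quad q=q_*\,,\quad E=(1-\epsilon)E_*\,,
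\label{data}
\end{equation}
with $|\epsilon|\le\eta$, and evolve towards negative $t$. The solution enters the slab. As long as it stays there with $(q,E)\in{\cal N}$, we have $V(t)\le V(0)\,e^{\theta_*t/2}$, where $V(0)=g_e^2e^\delta/y_*$. Since $\dot q_i=W_rpV$ and $\dot E=-\theta pV$, the total change of $q$ and $E$ is $O(g_e^2)$, {\it however long the solution stays in the slab}. For $g_0$ small enough, $(q,E)$ therefore cannot leave ${\cal N}$ during that time, and $\rho$ remains above $\rho_H$.

By (\ref{box}), $\dot\xi\ne0$ on both faces of the slab. Let $A_\pm$ be the sets of $\epsilon$ for which the backward solution first leaves through $\xi=\pm\delta$. Because the crossings are transversal, these sets are open in $[-\eta,\eta]$, and the residence time is continuous on each. They are also disjoint.

Consider the end points in the limit $\gamma=0$. For $\epsilon=\eta$, $U$ is convex in the slab and negative at $\xi=0$, so the solution turns at a simple zero and leaves through $\xi=-\delta$. For $\epsilon=-\eta$, $U$ is positive throughout and the solution leaves through $\xi=+\delta$. Both take a finite time. By continuous dependence in (\ref{full}), for small $g_0$ we still have $-\eta\in A_+$ and $\eta\in A_-$, the latter with residence time below some fixed $t_1$.

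Let $(\epsilon_c,\eta]$ be the component of $A_-$ that contains $\eta$. Its end point belongs to neither open set, so the solution with $\epsilon=\epsilon_c$ remains inside the slab for all $t<0$. By continuous dependence the residence time diverges as $\epsilon\downarrow\epsilon_c$. Being continuous, it takes every value $\Delta t\ge t_1$.

It remains to join the two parts. By (\ref{box}), a $\gamma=0$ solution that moves outward from $\xi=-\delta$ with $(q,E)\in{\cal N}$ runs to $y\to0$, where $\Omega\to1$. After a fixed time it satisfies (\ref{trap}) with $\chi<\chi_0/2$ and $\Omega>1/2$. Since ${\cal N}$ is compact, for small $g_0$ the true solution then satisfies (\ref{trap}) with $\Omega>1/4$, and with a coupling within a fixed factor of $g_e$. The low-curvature part gives its future. At the entrance to the slab, $y$ has the same value as at the exit and $V$ is smaller. The coupling there is thus below $g_e$, and the time-reversed argument gives the past. This establishes (\ref{FRW}) and $g_s\le Cg_e$.

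Along the whole solution $f$ and $r$ are bounded, and $\gamma p\le r/d$. So $H_i$, $\dot\phi$ and their derivatives are bounded, and with them the curvature. The scale factors diverge at both ends and hence are bounded below. Along any causal geodesic, $t$ then has a bounded derivative with respect to the affine parameter, and the geodesic is complete. Since $\phi$ is bounded above and below, the same conclusions hold in the Einstein frame. Finally, (\ref{trap}) and the transversal crossings are open conditions on the data. This completes the proof.

The joining step applies equally to any pressure-less solution that turns at a simple first zero. So every bounce in (iii), however far from saturation, becomes a complete bounce if the coupling at the turning point is small enough.

What is the final value of the coupling? For small $g_e$ the solution enters the region (\ref{trap}) with $w_0\equiv w(t_0)\asymp g_e^2$, where $\asymp$ means equality up to factors bounded above and below. By (\ref{eos}) and (\ref{x}), $w\asymp\min(1,w_0e^x)$ afterwards. The same estimate holds for $x'=d\,\bar w$ when $\tau\ge1$. The upper bound follows because $x$ is increasing, and the lower one by keeping only $\tau-1\le s\le\tau$ in (\ref{avg}). Thus $e^{-x}$ decreases at a rate $\asymp w_0$ until it equals $w_0$, at a time $\tau_1\asymp1/w_0$. After that $x'\asymp1$, so $\rho$ and $1-x'$ decay exponentially in $\tau-\tau_1$, and $\phi$ changes only by $O(1)$. From (\ref{x}),
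\begin{equation}
-\phi_+=\tau_1+O(1)\asymp g_e^{-2}\,.
\label{final}
\end{equation}
The final coupling is exponentially small in $1/g_e^2$. A realistic value would require the SH phase to last until the coupling is no longer very small, as envisaged in \cite{V}, and that regime lies outside the proof.

Let me compare this with other bounces involving a string gas. The approach to a radiation era with frozen dilaton goes back to Tseytlin and Vafa \cite{TV}. The exit driven by $p_H$, and the very small coupling it leaves behind, were found by Skliros and Hindmarsh \cite{SkH} for the isotropic two-derivative equations. The low-curvature part above extends these results to anisotropic data and to all orders in $\alpha'$. At the two-derivative level the required change of branch is impossible with ordinary matter \cite{KW}, and the quadratic theory of the thermal scalar does not provide it either \cite{PRW}. It was obtained in \cite{GKM} from a negative potential for the shifted dilaton, and in \cite{KPT} from a source localized in time, in special thermal vacua. Here it comes from the $\alpha'$ corrections alone, as in \cite{GV}, and the entropy of the gas decides whether it takes place.

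All of this concerns homogeneous backgrounds described by (\ref{action}), and rests on (a)--(c). I have not treated inhomogeneous perturbations, which may grow during the long Hagedorn era leading to (\ref{final}). Nor have I included bulk viscosity, which changes $q$, or loop effects other than the thermal pressure. The main question left for string theory is whether (c) holds. If it does, a world-sheet construction of the SH solution would determine the ratio $|H_*|/2\pi T$, and with it the exact coefficient of the Hubble entropy bound (\ref{bound}).

\end{document}
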